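\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cab}{\operatorname{cab}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Markov equivalence in compact $3$--manifolds]{Algebraic Markov equivalence in all compact $3$--manifolds, and minimal sets of moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambropoulou and Rourke classified oriented links in a link complement or a closed orientable $3$--manifold by algebraic moves on the mixed braid groups $B_{m,n}$. We prove such a theorem, with the same groups and with explicit moves, for every compact connected $3$--manifold, orientable or not and with arbitrary boundary. We also determine which moves are needed. For rational surgery on a closed braid with $r$ components, the known theorems use $2r+2$ moves that change the number of strands: a Markov move and $r$ band moves, each with two signs. We show that a subset of these, together with twisted conjugation, generates isotopy if and only if it contains a move of each kind and both signs of at least one kind. Thus $r+2$ of the moves suffice, and $r+1$ never do. The same criterion holds for surgery presentations of closed non-orientable manifolds.
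\end{abstract}

\maketitle

\section{Introduction and Overview}

The theorems of Alexander \cite{A} and Markov \cite{Ma}, \cite{Bi} identify the isotopy classes of oriented links in $S^3$ with the classes of braids under conjugation and the two Markov moves $\beta\sim\sigma_n^{\pm1}\beta$. In other $3$--manifolds one can let some strands of a braid describe the manifold and the remaining ones the link.

Let $\Sigma_1,\Sigma_2,\dots$ be Artin's generators. The \emph{mixed braid group} $B_{m,n}\subset B_{m+n}$ consists of the braids whose first $m$ strands, the \emph{fixed} ones, form the identity braid. It is the $n$--strand braid group of the plane with $m$ holes, and it is generated \cite{La} by
\[
\sigma_j=\Sigma_{m+j}\quad(1\le j<n),\qquad
a_i=\Sigma_m\cdots\Sigma_{i+1}\Sigma_i^2\Sigma_{i+1}^{-1}\cdots\Sigma_m^{-1}\quad(1\le i\le m).
\]
We write $B_{m,\infty}$ for the disjoint union of the $B_{m,n}$, $n\geq1$. All links are tame, oriented and non-empty.

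Building on \cite{LR1}, Lambropoulou and Rourke \cite[Theorems 4 and 5]{LR2} treated the complement of a closed braid $\widehat B$, $B\in B_m$, and the manifolds obtained by integral surgery on it. They showed that links correspond to the classes of $B_{m,\infty}$ under conjugation twisted by $B$, the two Markov moves, and two \emph{band moves}, with crossings of opposite signs, for each surgery component. Diamantis and Lambropoulou \cite{DL} extended this to rational surgery. They also showed that for diagrams one of the two orientation types of band move is enough, but their braid equivalence keeps both signs. H\"aring-Oldenburg and Lambropoulou \cite{HL} treated orientable handlebodies.

There are related results in other settings. Skora \cite{Sk} and Sundheim \cite{Su} proved geometric Alexander and Markov theorems for open books of closed manifolds, and Pavelescu \cite{Pa} proved transverse versions. Skora allows non-orientable manifolds, but the pages are then non-orientable, so this does not lead to the groups $B_{m,n}$. An Alexander theorem for rational open books is due to So \cite{So}. Cattabriga and Gabrov\v sek \cite{CG} gave a Markov theorem for plats in closed orientable manifolds.

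\bigbreak
\noindent{\bf The main results:} Theorem~\ref{alg} is an algebraic Markov theorem in $B_{m,\infty}$ for \emph{every} compact connected $3$--manifold. Two changes make this possible. To allow arbitrary boundary, the fixed strands are grouped into blocks, and one conjugates only by loops around whole blocks. To allow non-orientable manifolds, braids are closed up by a reflection, and conjugation becomes
\[
\beta\sim\alpha^{-1}\beta\,(B\bar\alpha B^{-1}),
\]
with $\bar\alpha$ the mirror image of $\alpha$. Each $2$--handle of the manifold gives a pair of moves
\[
M_k^{\pm}:\qquad \beta\sim\sigma_{q_k}^{\pm1}\,s_k(\beta)\,w_k,
\]
where the substitution $s_k$ and the word $w_k$ are explicit and do not depend on $n$.

Theorem~\ref{min} determines exactly which of these moves are needed for a surgery presentation, orientable or not. Count the Markov moves, when present, as one more pair. Then one needs a move from every pair and both moves from some pair, and nothing more. In the setting of \cite{LR2} and \cite{DL}, with $r$ surgery components, this lowers the number of moves from $2r+2$ to $r+2$, which is optimal for every surgery description. For example, one may drop all the negative band moves. Alternatively one may keep one of them and drop the negative Markov move.

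\smallbreak
In Section 2 we prove a geometric Markov theorem for a manifold mapping to the circle, with $2$--handles attached. No earlier Markov theorem is assumed. Section 3 turns it into algebra, Section 4 finds the minimal sets of moves, and Section 5 gives examples.

Several ideas are borrowed. Our teeth descend from the sawteeth in the classical proof of Markov's theorem \cite{Bi}, and they play the role of the $L$--moves of \cite{LR1}. We compare them by the surgery on arcs used by Hatcher \cite{Ha}. Parting and combing come from \cite{La}, \cite{LR2}, and cabling from \cite{DL}. Placing the new strands first was done for $L(p,1)$ in \cite[Lemma 1]{DLP}. The invariant of Section 4 is modelled on the self-linking number \cite{Be}, \cite{KP}.

We should also say what is not proved. The presentation of the manifold stays fixed throughout, so Kirby moves are not treated. For non-orientable manifolds whose presentation is not a surgery presentation, our list of moves is complete, but we do not claim that it is minimal.

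\section{Markov equivalence for geometric braids}

In this section $N$ is a smooth $3$--manifold with boundary, possibly non-compact or non-orientable. It has a map $\theta\colon N\to\mathbb R/\mathbb Z$ such that $\theta$ and $\theta|_{\partial N}$ are submersions and every \emph{level} $F_t=\theta^{-1}(t)$ is connected. We are given a finite non-empty family of disjoint two-sided simple closed curves $c_k\subset\partial N$, transverse to the levels and oriented so that $\theta$ increases. The manifold $V$ is obtained by attaching $2$--handles to $N$ along thin disjoint annuli $A_k\supset c_k$. We single out one of the curves, the \emph{leading curve}, and write $A$ for the interior of its annulus. Note that $A$ meets every level.

Fix a vector field on $N$, tangent to $\partial N$ and on which $d\theta=1$, such that each $A_k$ is a union of closed orbits, namely $c_k$ and curves parallel to it. We call these orbits \emph{circles}. Arcs in orbits are \emph{vertical} and arcs in levels are \emph{horizontal}. We write $\gamma\times I$ for the set swept out when a horizontal arc $\gamma$ flows through an interval $I$ of levels.

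\begin{defn}
A \emph{closed braid} is a link in $N$, possibly touching $\partial N$, along which $\theta$ strictly increases. A \emph{braid isotopy} is an isotopy through closed braids.

Let $b$ be a closed braid and $c\subset A_k$ a circle disjoint from it. Let $\delta$ be a horizontal arc from a point of $c$, its \emph{foot}, to a point of $b$, otherwise disjoint from $b\cup c$. A \emph{stabilization of $b$ along $c_k$} is obtained from $b\cup c$ by inserting, at the level of $\delta$, a half twist which exchanges the ends of $\delta$ in a disc neighbourhood of $\delta$. There are two senses of rotation.

Two closed braids are \emph{equivalent} if they are related by braid isotopies, stabilizations along the leading curve, and their inverses.
\end{defn}

A stabilization is the band sum of $b$ and $c$ along a half-twisted band. Since $c$ bounds a disc in the handle, it preserves the isotopy class in $V$.

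We also regard a link as a closed braid if $\theta$ is non-decreasing along it and no component lies in a level. Indeed, small vertical displacements then make $\theta$ strictly increasing. These displacements form a convex set, so the result is well defined up to braid isotopy, also in continuous families.

\begin{defn}
A \emph{step link} is a link in $\inte N$, with no component in a single level, which is divided into finitely many \emph{edges}, alternately horizontal and vertical. The horizontal edges are smooth arcs. A vertical edge is \emph{forward} or \emph{backward} according as $\theta$ increases or decreases along it. It may also be \emph{null}, that is a point, in which case its two neighbours must leave it in different directions.

A \emph{deformation} is a continuous family of step links, in the $C^1$ topology on the horizontal edges. We also allow the subdivision of a horizontal edge by a null edge, and the reverse operation.
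\end{defn}

\begin{lem}\label{step}
Every link in $\inte N$ is isotopic to a step link, and step links that are isotopic in $\inte N$ are related by deformations. Every closed braid is braid isotopic to a step link without backward edges.
\end{lem}

\begin{proof}
Fix a Riemannian metric. Given nearby points $p,p'$, go from $p$ to the orbit of $p'$ along the short geodesic of the level of $p$, and then go vertically to $p'$. Doing this for the consecutive points of a fine subdivision of a smooth link $L$ gives a \emph{staircase} of $L$.

Near any point of $L$, either $\theta$ has non-zero derivative along $L$, or some local function $f$ that is constant on orbits has positive derivative along $L$. In the first case the levels of successive horizontal edges are strictly monotone. In the second case $f$ has positive derivative along each horizontal edge. So fine staircases are embedded. They are close to $L$ and monotone in the same local coordinates, hence isotopic to $L$, and braid isotopic to it if $L$ is a closed braid transverse to the levels.

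The required fineness is uniform along a smooth isotopy $L_\tau$, and the monotonicity survives small perturbations of the subdivision points. A horizontal edge collapses, or a component falls into one level, only in codimension at least two. Hence, after a perturbation, the staircases of the $L_\tau$ form a deformation.

It remains to find, for a step link $K$, a smooth link $L$ such that $K$ deforms to all fine generic staircases of $L$. Rotate the ends of the horizontal edges of $K$ so that consecutive ones join smoothly when slid vertically to a common level. Short vertical arcs then sweep out a thin embedded ribbon around $K$. It is an interval bundle over a union of loops, and $K$ is the graph of a step function in it. Let $L$ be a smooth section. Any two step sections are related by a deformation: subdivide them in common and interpolate their heights generically. So $K$ deforms to the step section through the points of any fine generic subdivision of $L$. Since $L$ is nowhere vertical, we can straighten the horizontal edges of this section to geodesics while the local functions $f$ keep increasing along them.
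\end{proof}

\begin{defn}
A \emph{tooth} of a step link $L$ is an embedded rectangle $T=\gamma\times I\subset N$, where $\gamma$ is a smooth arc and $I$ is a closed interval of length in $(0,1/4)$, such that:
\begin{itemize}
\item $T\cap L$ is one vertical side, the \emph{base}, and lies in a backward edge;
\item $T\cap\partial N$ is the other vertical side, the \emph{tip}, and lies on a circle of $A$, the \emph{circle of $T$}.
\end{itemize}
Two teeth are \emph{compatible} if their circles differ and they are disjoint outside $L$. We always require that $\gamma$ meets $\partial N$ transversally, and that edges of $L$ and cross-sections of compatible teeth leave a common endpoint in different directions.

A \emph{partial saw} is a finite set of pairwise compatible teeth whose bases have disjoint interiors. It is a \emph{saw} if the bases cover all backward edges.
\end{defn}

Given a saw $S$, replace each base by the path which runs out along one horizontal side of its tooth, forward along the part of the circle complementary to the tip, and back along the other horizontal side. The result is a closed braid $b(L,S)$. It is isotopic to $L$ in $V$, across the teeth and parallel copies of the core disc of the handle.

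Let $T$ be a tooth compatible with all teeth of a partial saw $S$. Suppose that its base lies in the union of their bases and contains an endpoint of one of them. To \emph{insert} $T$ is to add it to $S$ and to trim from the other teeth the parts over the base of $T$. For instance, a \emph{parallel copy} of a tooth $\gamma\times I$ is obtained by pushing $\gamma$ slightly to one side, keeping its initial point. By inserting parallel copies we can replace a tooth, or split it at any point of its base.

\begin{lem}\label{tripod}
{\rm(1)} Let $b$ be a closed braid made of horizontal and vertical arcs, and let $p$ be an interior point of a maximal horizontal arc $h$. Let $\gamma$ be a horizontal arc from $p$ to a circle $c\subset A$, with $(\gamma\cup c)\cap b=\{p\}$. Shift the part of $h$ before $p$ slightly forward, so that a backward edge appears at $p$, and replace this edge using the tooth swept out by $\gamma$. The result is braid isotopic to a stabilization of $b$ along the leading curve.

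{\rm(2)} Inserting a tooth in a saw $S$ does not change the equivalence class of $b(L,S)$.
\end{lem}

\begin{proof}
(1) Regard a braid as a motion of points, with $\theta$ as time. Let $h$ run from $u$ to $u'$ and let $\gamma$ end at $x$. In $b\cup c$, the point at $u$ moves to $u'$ and the point at $x$ stays still. In the new braid, the point at $x$ moves through $p$ to $u'$, and then the point at $u$ moves through $p$ to $x$. The two motions differ by the loop
\[
\{u,x\}\to\{u,u'\}\to\{x,u'\}\to\{x,u\}
\]
in the tripod $h\cup\gamma$. Draw the tripod with three straight legs in a disc neighbourhood. Along this loop the vector between the two points turns through $\pm\pi$. So the loop is a half twist along the arc from $x$ to $u$.

(2) Let the base of the new tooth grow continuously, one side at a time, from an endpoint of an old base. The closed braid changes by braid isotopy, except when the new tooth appears and when an old tooth shrinks to nothing. At these finitely many moments (1) applies.
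\end{proof}

\begin{lem}\label{saw}
{\rm(1)} Let $S$ be a partial saw of $L$. Let $R$ be a tooth, or a horizontal arc from a null edge to $A$ which otherwise misses $L\cup\partial N$, regarded as a tooth of height zero. Finitely many insertions make all teeth of $S$ compatible with $R$. Teeth that were already compatible with $R$ are kept, and the new teeth lie in any given neighbourhood of $R\cup\bigcup S$.

{\rm(2)} Every step link has a saw, and any two of its saws are related by insertions.
\end{lem}

\begin{proof}
(1) Write $R=\delta\times J$. Replace each tooth that is not compatible with $R$ by a generic parallel copy. Its circle and initial direction then differ from those of $R$, and its cross-sections are transverse to those of $R$. Outside $L$, a tooth $\gamma\times I$ now meets $R$ in finitely many sets $\{x\}\times(I\cap J)$, with $x$ interior to $\delta$. We call these \emph{crossings} and we reduce their total number.

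Choose a crossing for which $x$ is nearest to the tip along $\delta$. Let $U=\gamma\times I$ be its tooth, and let $\delta'$ be the part of $\delta$ from $x$ to the tip. The compact set $\delta'\times(I\cap J)$ misses $L$ and all other teeth of $S$, and meets $U$ only over $x$. So the same holds for $\delta'\times I'$, where $I'$ is a small closed neighbourhood of $I\cap J$ in $I$.

Follow $\gamma$ from its base to $x$ and then follow $\delta'$. Push this arc off itself, keeping its initial point, to the side which at $x$ contains neither the rest of $\gamma$ nor the rest of $\delta$. Call the smoothed result $\gamma'$. Then $U'=\gamma'\times I'$ is a tooth compatible with all teeth of $S$, including $U$. Its crossings correspond to those of $U$ which precede $x$ along $\gamma$, so it has fewer than $U$.

The parts of $U$ outside $I'$, at most two, lie over levels disjoint from $J$. Insert parallel copies of them, close enough to $U$ to be compatible with $U'$, and then insert $U'$. The number of crossings has dropped, and (1) follows by induction.

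(2) The set $F_t\cap L$ is a finite disjoint union of arcs and points in the interior of $F_t$, so $F_t\setminus L$ is connected. Hence any point of a backward edge can be joined to $A$ by a horizontal arc otherwise missing $L$. This arc sweeps out a tooth over a neighbourhood of the point in its edge. By compactness the backward edges are tiled by the bases of teeth $T_1,\dots,T_l$, not necessarily compatible. We obtain a saw by adding these one at a time, applying (1) with $R=T_j$ before adding $T_j$.

Now let $S$ and $\{T_1,\dots,T_l\}$ be saws, and suppose inductively that $S$ contains $T_1,\dots,T_{j-1}$. Apply (1) with $R=T_j$, split a tooth if necessary, and insert $T_j$. This keeps $T_1,\dots,T_{j-1}$.
\end{proof}

By Lemmas \ref{tripod} and \ref{saw}, the equivalence class of $b(L,S)$ depends only on $L$. We denote it by $[L]$.

\begin{lem}\label{inv}
The class $[L]$ depends only on the isotopy class of $L$ in $\inte N$.
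\end{lem}

\begin{proof}
Subdivision by a null edge changes neither the link nor its saws. So by Lemma \ref{step} it suffices to show that $[L']=[L]$ when the edges of $L'$ are close enough to those of $L$.

Each level is connected and meets $L$ in disjoint interior arcs and points. We can therefore join the null edges of $L$ to distinct circles of $A$ by disjoint horizontal arcs $\gamma_i$ which otherwise miss $L$. Applying Lemma \ref{saw}(1) to each of them in turn, we get a saw $S$ compatible with all the $\gamma_i$.

By our convention on directions, the disjointness conditions on teeth are open. So a small adjustment of the teeth near their bases, and of their end levels, turns $S$ into a partial saw of $L'$. It covers all backward edges except those which were null in $L$. We cover these by thin teeth swept out by the slightly adjusted $\gamma_i$. By Lemma \ref{tripod}(1), applied to one null edge at a time, the resulting closed braid comes from $b(L,S)$ by a small braid isotopy and one stabilization for each thin tooth.
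\end{proof}

Thus $[L]$ is defined for every link in $\inte N$. If $L$ is a closed braid then $[L]$ is its own class, by Lemma \ref{step} and the use of the empty saw. We now identify $\inte N$ with the complement in $\inte V$ of the cocores of the handles.

\begin{lem}\label{slide}
Fix a point $z\in c_k$ and a sense of rotation in its level near $z$. Suppose that $L$ and $L'$ differ by one transverse passage through the cocore of the $k$th handle. Then, after possibly interchanging $L$ and $L'$, some member of $[L']$ is a stabilization of a member of $[L]$, with foot $z$ and the given sense.
\end{lem}

\begin{proof}
The passage replaces a link by its band sum with $c_k$, pushed off $\partial N$, along a band that meets $\partial N$ only in an arc of $c_k$. Reversing the passage reverses the direction in which $c_k$ is traversed. So we may assume that $L'$ is a band sum of $L$ with the forward curve $c_k$.

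Let $\delta$ be a short horizontal arc from $z$ into $\inte N$. As a model, take a narrow band with core $\delta$, whose ends are vertical and which makes a half twist of the kind that gives the prescribed sense. Any two bands attached to $c_k$ are related by an ambient isotopy of $N$ preserving $c_k$, because both can be shrunk into a collar of the attaching arc. Carrying $L$ along, we may assume that our band is the model. Keeping the band fixed, we isotope the rest of $L$ so that $L$ is a step link. By Lemma \ref{inv}, neither $[L]$ nor $[L']$ has changed.

The complement of $L\cup\delta$ in each level is still connected. So the proof of Lemma \ref{saw}(2) gives a saw $S$ whose teeth and circles miss $\delta\cup c_k$. After narrowing the band, we can draw $L'$ as a step link which agrees with $L$ outside a thin neighbourhood of $\delta\cup c_k$ and has no backward edge inside it. Then $S$ is also a saw of $L'$, and $b(L',S)$ is the required stabilization of $b(L,S)$, up to braid isotopy.
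\end{proof}

\begin{thm}[Geometric Markov Theorem]\label{geo}
On each curve $c_k$ other than the leading one, fix a point $z_k$ and a sense of rotation. Every link in $V$ is isotopic to a closed braid. Two closed braids are isotopic in $V$ if and only if they are related by a finite sequence of the following moves and their inverses:
\begin{enumerate}
\item braid isotopy;
\item stabilization along the leading curve;
\item stabilization along another curve $c_k$, with foot $z_k$ and the fixed sense.
\end{enumerate}
\end{thm}

\begin{proof}
A link in $V$ can be moved off the cocores, made into a step link $L$, and then isotoped to $b(L,S)$. We have seen that the moves preserve the isotopy class. Conversely, a generic isotopy in $V$ consists of isotopies in $\inte N$ and finitely many transverse passages through the cocores. Apply Lemmas \ref{inv} and \ref{slide}.
\end{proof}

\section{Markov equivalence for algebraic mixed braids}

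We now show that the levels can always be taken planar, and we compute the moves. Braids are motions of the points $1,2,\dots$ of $\mathbb C$, words are read from left to right, and $\Sigma_i$ turns anticlockwise. Thus $a_i$ reaches the $i$th fixed point through the upper half plane. Any configuration with distinct real parts is identified with the standard one by straight-line motion.

We use two ways of closing a braid. In the \emph{untwisted} case, $Q$ is the disc obtained by adding a circle at infinity to $\mathbb C$, and $X=Q\times S^1$. In the \emph{twisted} case, $Q=\mathbb C\cup\{\infty\}$ and
\[
X=Q\times[0,1]\,/\,(z,1)\sim(\bar z,0).
\]
For a braid $\alpha$, let $\bar\alpha$ be $\alpha$ in the untwisted case, and its image under $\Sigma_i\mapsto\Sigma_i^{-1}$ in the twisted case.

\begin{defn}\label{pres}
A \emph{braid presentation}, untwisted or twisted, consists of the following.
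\begin{enumerate}
\item A braid $B\in B_m$, $m\geq0$. Thin \emph{tubes} around the components of its closure in $X$ meet level $0$ in round \emph{holes} centred at $1,\dots,m$.
\item A partition of $\{1,\dots,m\}$ into intervals, the \emph{blocks}. Consecutive holes of a block are joined in level $0$ by a segment of the real axis, called a \emph{cut}.
\item Two-sided simple closed curves $c_1,\dots,c_r$ on the boundaries of distinct tubes. They are transverse to the levels, and they meet the boundary of each hole only in its open upper right quarter.
\end{enumerate}
In the twisted case we require $r\ge1$. In the untwisted case we add the curve $c_0=\{+\infty\}\times S^1$. The manifold $V$ \emph{presented} by these data is obtained from $X$ by removing the open tubes and open regular neighbourhoods of the cuts, and attaching $2$--handles along all the curves. A \emph{surgery presentation} is one with no cuts in which every curve lies on a torus.
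\end{defn}

Capping off a boundary sphere does not affect links or their isotopies, so we ignore such spheres. The manifold $V$ is orientable exactly in the untwisted case. There the handle along $c_0$ turns $X$ into $S^3$. So the untwisted surgery presentations describe rational surgery on some components of a closed braid, the others being removed. They include all the descriptions of manifolds used in \cite{LR2} and \cite{DL}.

Theorem \ref{geo} applies with $N$ the complement in $X$ of the open tubes and the cuts, since the cuts do not disconnect level $0$.

The next lemma is the relative form of the theorems of Lickorish and Wallace \cite{Li1}, \cite{Li2}, \cite{Wa}. We recall the standard argument.

\begin{lem}\label{surg}
Let $V_0,V_1$ be compact connected $3$--manifolds with homeomorphic boundaries, both orientable or both non-orientable. Then $V_1$ is obtained from $V_0$ by surgery on a framed link.
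\end{lem}

\begin{proof}
Glue $V_0$ to $V_1$ along the boundary, orientably in the first case. The result bounds a compact connected $4$--manifold, orientable in the first case \cite{Th}. View this as a cobordism from $V_0$ to $V_1$ which is a product on the boundary, and give it an ordered handle decomposition without $0$-- or $4$--handles. The $2$--handles give a surgery from $V_0'$ to $V_1'$, where $V_i'$ is a connected sum of $V_i$ with $S^2$--bundles over $S^1$. These bundles may be taken trivial. This is clear in the orientable case, and in the presence of a non-orientable summand the twisted bundle can be traded for the trivial one \cite[Chapter 3]{He}. So $V_i'$ is obtained by surgery on an unlink in $V_i$. Finally, surgeries can be reversed and composed.
\end{proof}

\begin{lem}\label{exist}
Every compact connected $3$--manifold $V$ has a braid presentation, which can be taken to be a surgery presentation if $V$ is closed. If $V$ is non-orientable, $c_1$ can be taken to meet each level twice.
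\end{lem}

\begin{proof}
We first present a manifold $V_0$ with the same boundary and orientability as $V$. A cut between two different boundary surfaces forms their connected sum. So if $V$ is orientable, we take the untwisted presentation with $B=1$, $r=0$ and one block of size $g$ for each boundary component of genus $g\geq1$.

Suppose $V$ is non-orientable. Write each non-spherical boundary component as a connected sum of tori and at most one Klein bottle or projective plane. The number of projective planes is even, since $\chi(\partial V)=2\chi(V)$. In the twisted case the boundary of a tube is a torus if it has an even number of strands, and a Klein bottle otherwise. We take a two-strand tube for each torus, a one-strand tube for each Klein bottle, and a three-strand tube for each pair of projective planes. We add one more two-strand tube, carrying a longitude $c_1$.

The boundary of a three-strand tube is the mapping torus of a reflection of a circle. An orbit of period two gives a curve on it, transverse to the levels, which splits it into two M\"obius bands. We include this curve among the $c_k$. Its handle turns the Klein bottle into two projective planes.

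For each boundary component we form a block from one hole of each of its summands, with a projective plane last if there is one. The two projective planes of a pair use different holes of their tube. The remaining holes are blocks of size one. Since $B$ can have any permutation, the blocks can be made intervals. A hole used by a projective plane meets at most one cut, at its leftmost point. Its boundary contains two points of the curve, and the two arcs between them lie in different M\"obius bands. By an isotopy we put both points in the upper right quarter, in such a way that the leftmost point lies in the desired band. This gives $V_0$.

By Lemma \ref{surg}, $V$ is obtained by surgery on a link in $V_0$. By Theorem \ref{geo} we may take this link to be a closed braid, missing infinity and meeting level $0$ at $m+1,m+2,\dots$. Add its strands to $B$, as blocks of size one. Its framing curves are longitudes, so they can be made transverse to the levels and added to the $c_k$.
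\end{proof}

From now on we fix a braid presentation. For $\beta\in B_{m,n}$, let $\widehat\beta$ be the closed braid in $N$ formed by the last $n$ strands of $\beta B$.

\begin{defn}
\emph{Twisted conjugation} is the move
\[
\beta\sim\alpha^{-1}\beta\,(B\bar\alpha B^{-1}),\qquad\beta\in B_{m,n},
\]
where $\alpha$ is some $\sigma_j$, $j<n$, or the \emph{block loop} $a_ia_{i+1}\cdots a_l$ of a block $\{i,\dots,l\}$. In the twisted case we also have the \emph{sphere move}
\[
\beta_1\beta_2\sim\beta_1\omega_n\beta_2,\qquad
\omega_n=a_1\cdots a_m\,(\sigma_1\cdots\sigma_{n-1})(\sigma_{n-1}\cdots\sigma_1),
\]
for $\beta_1,\beta_2\in B_{m,n}$.
\end{defn}

The element $B\bar\alpha B^{-1}$ lies in $B_{m,n}$ and is found by combing \cite[Lemma 6]{LR2}. For $i<m$, conjugation by $\Sigma_i$ sends $a_i$ to $a_{i+1}$, sends $a_{i+1}$ to $a_{i+1}^{-1}a_ia_{i+1}$, and fixes the other generators. In the twisted case $\bar a_i=(a_i\cdots a_m)^{-1}(a_{i+1}\cdots a_m)$, because $a_i\cdots a_m=\Sigma_m\cdots\Sigma_i\Sigma_i\cdots\Sigma_m$ is a palindrome.

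\begin{lem}\label{conj}
Every closed braid in $N$ is braid isotopic to some $\widehat\beta$. Two of these are braid isotopic if and only if the mixed braids are related by twisted conjugations and, in the twisted case, sphere moves.
\end{lem}

\begin{proof}
Push the closed braid off infinity and off $\partial N$, and move its points in the connected surface $F_0$ to $m+1,\dots,m+n$. Together with the fixed strands it then gives an element of the coset $B_{m,n}B$.

During a braid isotopy from $\widehat\beta$ to $\widehat{\beta'}$ which avoids infinity, the points in level $0$ trace a braid $\alpha$ of the surface $F_0\cap\mathbb C$, and $\beta'B=\alpha^{-1}\beta B\bar\alpha$. Conversely every such $\alpha$ gives a braid isotopy. This surface is a plane with one hole for each block, so these $\alpha$ form the subgroup generated by the $\sigma_j$ and the block loops.

In the untwisted case an isotopy can be pushed off infinity. In the twisted case a generic isotopy crosses the curve $\{\infty\}\times S^1$ finitely often, away from level $0$. Each crossing inserts a conjugate of $\omega_n^{\pm1}$, since $\omega_n$ takes one moving point around all the other points.
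\end{proof}

\begin{defn}\label{band}
Let $1\le k\le r$. Suppose $c_k$ has $d_i$ points on the boundary of the $i$th hole, and put $q=q_k=d_1+\dots+d_m$. Set $\lambda=\sigma_q\cdots\sigma_1$ and
\[
\tau_j=\sigma_q\cdots\sigma_{j+1}\,\sigma_j\,\sigma_{j+1}^{-1}\cdots\sigma_q^{-1}\quad(1\le j\le q),
\qquad Y_i=\tau_1^2\tau_2^2\cdots\tau_{d_1+\dots+d_i}^2,
\]
with $Y_0=1$. Define a substitution $s_k\colon B_{m,n}\to B_{m,n+q}$ by
\[
s_k(\sigma_j)=\sigma_{j+q},\qquad s_k(a_i)=Y_{i-1}^{-1}\,\lambda a_i\lambda^{-1}\,Y_i .
\]
Let $C\in B_{m+q}$ be the braid formed by $B$ and $c_k$. In it the $i$th fixed point is followed by $d_i$ points of $c_k$. Let $g\in B_{m+q}$ be the positive permutation braid in which the last $q$ strands move left to the positions of the points of $c_k$, each of the two sets of strands keeping its order. Put
\[
w_k=g\,C\,\bar g^{-1}B^{-1}\in B_{m,q}.
\]
The \emph{band moves} are
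\[
M_k^\pm:\qquad\beta\sim\sigma_q^{\pm1}s_k(\beta)\,w_k .
\]
In the untwisted case, $M_0^\pm$ denotes the Markov move $\beta\sim\sigma_n^{\pm1}\beta$, $\beta\in B_{m,n}$.
\end{defn}

\begin{lem}\label{stab}
Up to braid isotopy, the stabilizations along $c_k$, $k\ge1$, are exactly the moves
\begin{equation}\label{general}
\beta_1\beta_2\sim s_k(\beta_1)\,\tau_j^{\pm1}\,s_k(\beta_2)\,w_k\qquad(1\le j\le q_k),
\end{equation}
and those along $c_0$ are the moves $\beta_1\beta_2\sim\beta_1\sigma_n^{\pm1}\beta_2$. Here $\beta_1,\beta_2\in B_{m,n}$. The stabilizations whose foot is the rightmost point of $c_k$ in level $0$ are the moves $M_k^\pm$. If there are no cuts, every stabilization along $c_k$ is a move $M_k^+$ or $M_k^-$, up to braid isotopy.
\end{lem}

\begin{proof}
Let $k\ge1$. After pushing the braid off $\partial N$, we may slide the circle of the stabilization to $c_k$. Between levels $0$ and $1$ the pair $(N,c_k)$ is a product. So we may picture the holes and the points of $c_k$ as standing still while the moving strands perform $\beta$, and as performing $C$ afterwards.

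In a connected surface, consider the configurations of $n$ points together with an arc from a given boundary point to one of them, missing the others. They form a connected space, as one sees by shrinking the arc. So a braid isotopy near the level of the stabilizing arc $\delta$ brings the moving points to their standard positions, and brings $\delta$ to the arc which runs above the holes from its foot to the first moving point. This splits $\beta$ as $\beta_1\beta_2$. If $\delta$ lies in level $0$, we argue in $F_0$ and get $\beta_1=1$.

In $B_{m+q+n}$, the half twist along such an arc from position $p\le m+q$ is
\[
h_p=\Sigma_{m+q}\cdots\Sigma_{p+1}\Sigma_p\Sigma_{p+1}^{-1}\cdots\Sigma_{m+q}^{-1}.
\]
Adding the stationary points of $c_k$ is a homomorphism $\cab\colon B_{m,n}\to B_{m+q,n}$. It sends $\sigma_j$ to $\Sigma_{m+q+j}$ and $a_i$ to $h_p^2h_{p+1}^2\cdots h_{p+d_i}^2$, where $p$ is the position of the $i$th fixed point. If the foot is the $j$th point of $c_k$, in position $p'$, then the stabilized braid with its fixed strands is
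\[
\cab(\beta_1)\,h_{p'}^{\pm1}\cab(\beta_2)\,C .
\]
We part this braid by pulling the new points in level $0$ to the right through the upper half plane. This avoids the cuts. It multiplies the word by $g$ on the left and by $\bar g^{-1}$ on the right.

For $p<m+q$, conjugation by $\Sigma_p$ sends $h_p$ to $h_{p+1}$, sends $h_{p+1}$ to $h_{p+1}^{-2}h_ph_{p+1}^2$, and fixes the other $h$'s. Apply this to the letters of $g$, starting from the last. The half twist of the $j$th point of $c_k$ goes to $h_{m+j}=\tau_j$. The $i$th fixed point is passed by the first $d_1+\dots+d_{i-1}$ points of $c_k$, and $h_i^2=\lambda a_i\lambda^{-1}$. So its loop goes to $Y_{i-1}^{-1}\lambda a_i\lambda^{-1}Y_{i-1}$. Hence $g\cab(\beta)g^{-1}=s_k(\beta)$. In particular $s_k$ is a homomorphism. Since $gC\bar g^{-1}=w_kB$, we obtain \eqref{general}. For $\beta_1=1$ and $j=q$ this is $M_k^\pm$.

For $c_0$ we normalize $\delta$ to be the real ray from the last moving point, and no parting is needed.

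Finally, if there are no cuts then $N$ is a fibre bundle over the circle. Choose a flow which takes levels to levels and preserves the braid and $c_k$. It carries $\delta$, and the half twist with it, until the foot is any prescribed point of $c_k$.
\end{proof}

\begin{thm}[Algebraic Markov Theorem for compact $3$--manifolds]\label{alg}
Let $V$ be any compact connected $3$--manifold. Choose a braid presentation of $V$ and arbitrary signs $\varepsilon_1,\dots,\varepsilon_r$. Every oriented link in $V$ is isotopic to $\widehat\beta$ for some $\beta\in B_{m,\infty}$. Two elements of $B_{m,\infty}$ give isotopic links if and only if they are related by a finite sequence of the following moves and their inverses:
\begin{enumerate}
\item twisted conjugation by the $\sigma_j$ and the block loops;
\item one band move $\beta\sim\sigma_{q_k}^{\varepsilon_k}s_k(\beta)w_k$ for each $k=1,\dots,r$;
\item if $V$ is orientable, the Markov moves $\beta_1\beta_2\sim\beta_1\sigma_n^{\pm1}\beta_2$;
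\item if $V$ is non-orientable, the sphere move and the moves \eqref{general} for $k=1$.
\end{enumerate}
\end{thm}

\begin{proof}
A presentation exists by Lemma \ref{exist}. Apply Theorem \ref{geo}, with leading curve $c_0$ in the orientable case and $c_1$ otherwise, and with $z_k$ the rightmost point of $c_k$ in level $0$. Lemmas \ref{conj} and \ref{stab} translate its moves into those listed.
\end{proof}

\section{Minimal sets of moves}

To show that a move cannot be omitted we use linking numbers. For the next lemma we consider tubes and curves in the \emph{product} $Q\times S^1$, where $Q$ is the disc or the sphere, and there are no cuts. The sphere case will arise as a double cover.

Regard $\mathbb C\times S^1$ as the complement in $S^3$ of the braid axis $K_0$. Choose orientations so that the $\Sigma_i$ are positive crossings and closed braids link $K_0$ positively. Let $K_1,\dots,K_s$ be the components of the closed fixed braid, numbered so that $c_k$ lies on the tube of $K_k$ and runs $\nu_k\ge1$ times along it. If $Q$ is the disc, $c_0$ is a meridian of $K_0$ and we put $\nu_0=0$. If $Q$ is the sphere, let $c_0$ denote the zero-framed longitude of $K_0$ and put $\nu_0=1$. For a knot $J$ missing all the $K_i$, write
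\[
v(J)=(v_0(J),\dots,v_s(J)),\qquad v_i(J)=\lk(J,K_i).
\]
The matrix $\Lambda_{kl}=\nu_kv_k(c_l)$, $0\le k,l\le r$, is symmetric, since its off-diagonal entries are $\nu_k\nu_l\lk(K_k,K_l)$.

Let $J$ be a component of a closed braid in $\mathbb C\times S^1$ outside the tubes, and let $e(J)$ be the exponent sum of its self-crossings. A \emph{$k$--move} on $J$ is a stabilization along $c_k$ attached to $J$, with one exception. If $Q$ is the sphere, a $0$--move inserts a loop of one strand of $J$ around all other strands, fixed and moving. Counting crossings, we see that a $k$--move on $J$ adds
\begin{equation}\label{change}
v(c_k)\ \text{ to }v(J),\qquad
\nu_kv_k(J')\ \text{ to }\lk(J,J'),\qquad
2\nu_kv_k(J)+\kappa\ \text{ to }e(J),
\end{equation}
where $J'$ is any other component. The \emph{constant} $\kappa$ of the move is $e(c_k)\pm1$ for a stabilization of sign $\pm$, and $-2$ for the exceptional $0$--move. The other linking numbers and exponent sums do not change.

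Call $J$ \emph{regular} if the linear system
\begin{equation}\label{system}
v(J)=\sum_{l=0}^r x_l\,v(c_l),\qquad
\lk(J,J')=\sum_{l=0}^r x_l\,\nu_lv_l(J')\quad\text{for all }J'\ne J
\end{equation}
has exactly one solution $x=x(J)\in\mathbb Q^{r+1}$. Given numbers $\kappa_0,\dots,\kappa_r$, we then put
\[
I(J)=e(J)-x^T\Lambda x-\sum_{l=0}^r(\kappa_l-\Lambda_{ll})\,x_l .
\]

\begin{lem}\label{sl}
{\rm(1)} A $k$--move on any component, and its inverse, preserve the regularity of $J$. A $k$--move on a regular $J$, with constant $\kappa$, adds the $k$th unit vector to $x(J)$ and adds $\kappa-\kappa_k$ to $I(J)$. A move on another component changes neither.

{\rm(2)} Suppose that $J$ is a close push-off of one of the attaching curves, and that the other components include the closures of $1,a_1,\dots,a_m\in B_{m,1}$, made disjoint in any way. Then $J$ is regular.
\end{lem}

\begin{proof}
(1) The first equation of \eqref{system} gives $\nu_kv_k(J)=(\Lambda x)_k$. By \eqref{change}, a $k$--move on $J$ translates the solution set by the $k$th unit vector. It adds $2(\Lambda x)_k+\kappa$ to $e(J)$ and $2(\Lambda x)_k+\Lambda_{kk}$ to $x^T\Lambda x$. So it adds $\kappa-\kappa_k$ to $I(J)$.

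A $k$--move on $J'\neq J$ affects only the equation for $J'$. It adds $\nu_kv_k(J)=(\Lambda x)_k$ to the left side and $\sum_lx_l\Lambda_{lk}$ to the right side. These agree because $\Lambda$ is symmetric, so the solution set is unchanged.

(2) If $J$ is a push-off of $c_k$, the $k$th unit vector solves \eqref{system}. The vectors $v(J')$ span $\mathbb Q^{s+1}$. So a solution of the homogeneous system has $\nu_lx_l=0$ for all $l$. This forces $x=0$, except possibly for $x_0$ in the disc case. There the first equation gives $x_0=0$, since $v(c_0)\ne0$.
\end{proof}

We return to a braid presentation. Let $\mathcal M$ be a subset of the moves $M_k^\pm$, where $0\le k\le r$ in the untwisted case and $1\le k\le r$ in the twisted case. We call $\mathcal M$ \emph{complete} if, together with the moves of Lemma \ref{conj}, it generates isotopy of links in $V$.

\begin{thm}[Complete sets of moves]\label{min}
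For a surgery presentation, untwisted or twisted, $\mathcal M$ is complete if and only if
\begin{enumerate}
\item[(a)] for every $k$ it contains $M_k^+$ or $M_k^-$, and
\item[(b)] for some $k$ it contains both.
\end{enumerate}
If $\mathcal M$ is not complete, some isotopy class of links splits into infinitely many classes. Conditions {\rm(a)} and {\rm(b)} are sufficient for every presentation without cuts.
\end{thm}

\begin{proof}
Suppose that there are no cuts and that (a) and (b) hold. Apply Theorem \ref{geo} with a leading curve for which both signs are available. By Lemmas \ref{conj} and \ref{stab}, $\mathcal M$ is complete.

For the converse, consider first the untwisted case, and take a closed braid with a regular component $J$, as in Lemma \ref{sl}(2). Suppose (a) fails for $k$. Then the maximum of $|x_k|$ over the regular components is invariant under $\mathcal M$ and braid isotopy. Repeated stabilization of $J$ along $c_k$ makes it arbitrarily large without changing the link.

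Suppose (a) holds and (b) fails. Let $\kappa_k$ be the constant of the unique $k$--move in $\mathcal M$. Then the maximum of $|I|$ over the regular components is invariant. A fixed omitted move, applied repeatedly to $J$, changes $I(J)$ by the same amount $\pm2$ each time. So again the invariant takes infinitely many values on one link type.

In the twisted case we lift to the double cover $S^2\times S^1$ of $X$, with fixed braid $B\bar B$. A tube carrying a curve is a solid torus, so each $c_k$ lifts to two curves on different tubes. A move $M_k^\varepsilon$ has a fixed foot and sense. It therefore lifts to one stabilization along each of the two curves, of a sign which depends only on the curve and on $\varepsilon$, and which changes with $\varepsilon$. A braid isotopy lifts to a sequence of braid isotopies in $\mathbb C\times S^1$, $0$--moves and their inverses. We put $\kappa_0=-2$.

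Take a push-off of $c_1$ together with generic projections of the one-strand closed braids of Lemma \ref{sl}(2). The lift of this closed braid has a regular component $J$. Levels of the cover project homeomorphically. So we can stabilize downstairs in such a way that, upstairs, $J$ is stabilized along any prescribed lifted curve with any prescribed sign, while the second stabilization falls on the other lift of the push-off. The two arguments above now apply to the lifted braids.
\end{proof}

In particular, for rational surgery on a closed braid in $S^3$ with $r$ components there are exactly $(r+1)2^r$ minimal complete sets, and each has $r+2$ elements.

\begin{rem}
The invariants $x$ and $I$ take no account of cuts, or of the level at which a stabilization occurs. So the same proof shows that, for every presentation of a compact orientable manifold, none of the $r+2$ moves in (2) and (3) of Theorem \ref{alg} can be omitted.
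\end{rem}

\begin{rem}
The dependence between the signs is visible in the relation
\[
\sigma_2^{-2}\,\sigma_1\,\sigma_2=\sigma_1\,\sigma_2\,\sigma_1^{-2}
\]
of $B_3$. Let the middle strand belong to a closed braid and the outer strands to two attaching curves. The left side is a negative stabilization along the second curve followed by a positive one along the first. The right side is a negative stabilization along the first followed by a positive one along the second.
\end{rem}

\section{Special Cases, Examples}

$\bullet$ {\bf Lens spaces.} Let $V$ be obtained by $p/q$--surgery on the unknot, $q\ge1$. Here $m=1$ and $B=g=1$. With $t=a_1$, Definition \ref{band} gives
\[
w=(t\sigma_1\cdots\sigma_{q-1})^p,\qquad
s(t)=\sigma_q\cdots\sigma_1\,t\,\sigma_1\cdots\sigma_q,\qquad s(\sigma_j)=\sigma_{j+q}.
\]
\emph{Isotopy in $V$ is generated by conjugation in the groups $B_{1,n}$ and any three of the four moves
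\[
\beta\sim\sigma_n^{\pm1}\beta,\qquad\beta\sim\sigma_q^{\pm1}s(\beta)\,w,
\]
but not by conjugation and two of them.}

\bigbreak
$\bullet$ {\bf Connected sums of handlebodies.} The untwisted presentation with $B=1$, $r=0$ and blocks of sizes $g_1,\dots,g_l$ gives the interior connected sum of the handlebodies of these genera. \emph{Isotopy is generated by the Markov moves $\beta_1\beta_2\sim\beta_1\sigma_n^{\pm1}\beta_2$ and by conjugation by the $\sigma_j$ and the $l$ block loops.} For $l=1$ this is the case of \cite{HL}, where the block loop can be omitted. If all $g_i=1$ it is the complement of the unlink, as in \cite{LR2}.

\bigbreak
$\bullet$ {\bf The thickened projective plane.} Take the twisted presentation with $m=1$ and $B=1$, so that $N$ is a solid Klein bottle. Let $c_1$ split $\partial N$ into two M\"obius bands. Then $V=\mathbb{RP}^2\times[0,1]$. The two points of $c_1$ rotate clockwise from the upper right quarter of the hole to the lower right quarter, exchanging the order of their real parts. So $q_1=2$ and $w_1=\sigma_1^{-1}$. The sphere move eliminates $a_1$ and leaves the braid group of a disc. \emph{Thus links in $\mathbb{RP}^2\times[0,1]$ correspond to the classes of classical braids under
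\[
\beta\sim\sigma_j\beta\sigma_j\quad(\beta\in B_n,\ j<n),\qquad
\beta\sim\sigma_2^{\pm1}\,\beta'\,\sigma_1^{-1},
\]
where $\beta'\in B_{n+2}$ is $\beta$ with all indices raised by two.}

\bigbreak
$\bullet$ {\bf Two closed non-orientable manifolds.} Take the twisted presentation with $m=2$, $B=\Sigma_1$ and no cuts. Then $N$ is the product of a M\"obius band and a circle. Let $c_1$ be the longitude with $C=\Sigma_1^{2p}\Sigma_2\Sigma_1\Sigma_3\Sigma_2$. The group $H_1(N)$ has as basis the class $h$ of the trivial one-strand braid and the class $a$ of a meridian of the tube, and $[c_1]=2h+pa$. So $V$ is $\mathbb{RP}^2\times S^1$ for $p=0$, and the non-orientable $S^2$--bundle over $S^1$ for $p=1$. Here $g=\Sigma_2$, and
\begin{gather*}
w=a_1^p\,a_2\,\sigma_1\,a_2^{-1}a_1a_2,\qquad s(\sigma_j)=\sigma_{j+2},\\
s(a_1)=\sigma_2\sigma_1a_1\sigma_1\sigma_2^{-1},\qquad
s(a_2)=\sigma_2\sigma_1^{-1}a_2\sigma_1\sigma_2 .
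\end{gather*}
\emph{Isotopy in $V$ is generated on $B_{2,\infty}$ by twisted conjugation, the sphere move and the two moves $\beta\sim\sigma_2^{\pm1}s(\beta)w$. Neither sign can be omitted.}

\end{document}
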